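\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\P{\mathbb P}\def\R{\mathbb R}\def\HH{\mathbb H}
\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cL{\mathcal L}\def\cM{\mathcal M}
\def\var{\varepsilon}\def\la{\lambda}\def\ga{\gamma}\def\de{\delta}

\begin{document}
\title[Coupling rates and the essential barrier height]{Sharp coupling rates for Langevin dynamics and the essential barrier height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J60; Secondary 60H10, 60F10}
\keywords{Reflection coupling, overdamped Langevin dynamics, essential barrier height, spectral gap, Eyring--Kramers formula}

\begin{abstract}
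Li, Tao and Wang related the tail of the coupling time of two overdamped Langevin processes to the essential barrier height of a generic multi-well potential. Their theorem rests on three hypotheses about the coupling, which they checked numerically. We remove all three, for both the reflection and the reflection-maximal coupling. If a multi-well potential has a unique global minimizer, we show that the tail exponent equals the spectral gap up to an exponentially small relative error. For generic potentials this gives the Eyring--Kramers prefactor. We then remove genericity: the essential barrier height gives the Arrhenius exponent of the coupling rate for every confining Morse, Morse--Bott or real-analytic potential, whatever its set of global minimizers. An example shows that equivalence with the spectral gap fails in this generality.
\end{abstract}
\maketitle

\section{Introduction}

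The barriers of a high-dimensional potential are hard to locate, whereas the meeting time of two coupled noisy gradient flows is easy to sample. Li, Tao and Wang \cite{LTW} proposed to infer the former from the latter. This paper proves that the inference is valid for a large class of potentials.

Let $D\subseteq\R^k$ be open and connected, and consider
\begin{equation}\label{SDE}
dZ_t=-\nabla U(Z_t)\,dt+\var\,dW_t,
\end{equation}
where $W$ is a Brownian motion and $\var>0$ is small. The following confinement condition is assumed throughout.

\medskip\noindent{\bf (A1)} $U\in C^2(D)$ and $\min U=0$. Both $U(x)$ and $|\nabla U(x)|$ tend to infinity as $x$ leaves the compact subsets of $D$, and $\Delta U\le C|\nabla U|^2$ outside a compact set.
\medskip

For unbounded $D$ this follows, after adding a constant to $U$, from condition (U1) of \cite{LTW}. The process \eqref{SDE} is reversible for $\pi\propto e^{-2U/\var^2}dx$. Write $\la_\var$ for the spectral gap of its generator $\cL=\frac{\var^2}2\Delta-\nabla U\cdot\nabla$.

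For $x\ne y$ put $n=(x-y)/|x-y|$ and $R=I_k-2nn^\top$. The {\it reflection coupling} $(X_t,Y_t)$ of \cite{LR} drives $X$ by $dW$ and $Y$ by $R\,dW$ until their meeting time $\tau_c$. The {\it $h$-reflection-maximal coupling} of \cite{LTW}, with $h>0$, reflects while $|X-Y|>2\var\sqrt h$ and otherwise makes an {\it attempt}. In an attempt, two solutions of duration $h$ are sampled jointly, so that their endpoints agree with at least $\alpha_0$ times the largest possible probability. Here $\alpha_0\in(0,1]$ is fixed. The scheme restarts after a failure, and $\tau_c$ is the end of the first successful attempt. In both schemes the processes move together after $\tau_c$. We fix $h\ge0$, where $h=0$ means the reflection coupling.

Unless stated otherwise, the law $\mu$ of $(X_0,Y_0)$ has compact support with nonempty interior in $D\times D$. Define
\[
r^-(\var)=\liminf_{t\to\infty}-\frac1t\log\P[\tau_c>t],\qquad
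r^+(\var)=\limsup_{t\to\infty}-\frac1t\log\P[\tau_c>t].
\]
Let $\Phi(x,y)$ be the infimum, over paths from $x$ to $y$, of the maximum of $U$ along the path. With $\cM=\{U=0\}$ and any $x_1\in\cM$, put
\[
H_U=\sup_{x\in D}\{\Phi(x,x_1)-U(x)\},\qquad H_0=\sup_{x,y\in\cM}\Phi(x,y).
\]
The {\it essential barrier height} $H_U$ does not depend on $x_1$, and $H_0\le H_U<\infty$. It agrees with the quantity of that name in \cite{LTW} whenever the latter is defined.

Theorems 1.2 and 1.3 of \cite{LTW} state that $r^-(\var)$ is comparable to $e^{-2H_U/\var^2}$. They require a generic potential. Their condition (U3) asks for finitely many non-degenerate minima with distinct values and depths, and for unique non-degenerate saddles. They also require hypotheses (H1)--(H3) on the joint behavior of $X$ and $Y$, which are left unproved. Our first result needs none of these.

\begin{theorem}\label{thm:sharp}
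Suppose that $U$ has a unique global minimizer and that $H_U>0$. Then there is $c>0$ such that, for all sufficiently small $\var$,
\begin{equation}\label{sharp}
(1-e^{-c/\var^2})\la_\var\le r^-(\var)\le r^+(\var)\le\la_\var.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:EK}
Let $U$ also satisfy {\rm (U3)} of \cite{LTW}. Let $x_2$ be the local minimum at which $H_U$ is attained, $z^*$ the saddle with $U(z^*)=\Phi(x_1,x_2)$, and $-\omega$ the negative eigenvalue of $\nabla^2U(z^*)$. If the support of $\mu$ is any compact set containing $(x_1,x_2)$, then
\[
r^\pm(\var)=(1+o(1))\frac{\omega}{2\pi}
\sqrt{\frac{\det\nabla^2U(x_2)}{|\det\nabla^2U(z^*)|}}\;e^{-2H_U/\var^2}.
\]
\end{corollary}

Potentials with symmetries, such as neural network losses, usually have many global minimizers. Two processes in equilibrium then need not be close. Moreover, the fluctuation that carries $X$ over a saddle toward $Y$ may, after reflection, carry $Y$ over another saddle away from $X$. We rule out persistent evasion under the following condition on the critical set $\cC=\{\nabla U=0\}$.

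\medskip\noindent{\bf (A2)} $\cC$ has finitely many connected components, and any two points of one component are joined by a rectifiable path in it. For each $z\in\cC$ there are $c>0$ and $\vartheta\in(0,1)$ such that $|\nabla U|\ge c|U-U(z)|^\vartheta$ near $z$.
\medskip

Given (A1), this holds for all Morse and Morse--Bott functions. It holds for all real-analytic functions by the \L ojasiewicz gradient inequality and the structure of compact analytic sets \cite{BM}.

\begin{theorem}\label{thm:arr}
Under {\bf (A2)},
\[
\lim_{\var\to0}\var^2\log r^\pm(\var)=-2H_U.
\]
If in addition $H_0<H_U$, then \eqref{sharp} holds.
\end{theorem}

The condition $H_0<H_U$ cannot be dropped from the last assertion.

\begin{prop}\label{prop:example}
There is a smooth Morse potential on $\R^3$ with $H_0=H_U=1$ for which the reflection coupling satisfies $\limsup_{\var\to0}r^+(\var)/\la_\var\le1/2$ whenever the support of $\mu$ contains $\cM\times\cM$.
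\end{prop}

In the language of Burdzy and Kendall \cite{BK}, who compared coupling exponents with spectral gaps, \eqref{sharp} says that the coupling is asymptotically efficient. The bound $r^+\le\la_\var$ is classical, and so are the asymptotics of $\la_\var$ \cite{HKS,BGK}. Our contribution is the lower bound on $r^-$. The general estimates for reflection coupling in \cite{Eb} depend on a one-sided Lipschitz profile of the drift rather than on barrier heights.

Theorem \ref{thm:sharp} comes from a two-dimensional linear recursion for the uncoupled mass and the $L^2$ norms of its marginals. For Theorem \ref{thm:arr}, fix a point $\xi$ and always move the process that is farther from $\xi$. If it drags the other process over an equally high saddle, the two ascents must be mirror images, so the second saddle is closer to $\xi$ than the first. This yields a strictly decreasing quantity. That reflected noises have equal action is used heuristically in \cite{LTW}. Pursuit arguments were used to exclude shy couplings of reflected Brownian motions in \cite{BBC,BBK}, and the comparison of distances under a reflection is the one behind two-point symmetrization.

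Section 2 collects preliminary estimates. Section 3 proves Theorem \ref{thm:sharp} and its corollary, Section 4 proves Theorem \ref{thm:arr}, and Section 5 gives the example. Section 6 lists what remains open.

\section{Preliminary}

Write $\Theta(s)=e^{-2s/\var^2}$. A quantity is {\it negligible} if it is at most $\Theta(c)$ for some $c>0$ and all small $\var$. Let $P_t$ be the semigroup of \eqref{SDE} and $\cE(f)=\frac{\var^2}2\int|\nabla f|^2d\pi$. Norms and inner products refer to $\pi$.

A {\it well of level $\ell$} is a connected component $A$ of $\{U<\ell\}$, and $m_A=\min_AU$. Every compact subset of $D$ lies in some well.

\subsection{Estimates for one process}
By (A1) and the gradient flow, $U$ dominates the distance to some compact set, so $\int e^{-U}dx<\infty$. Hence the normalizing constant of $\pi$ is $\Theta(o(1))$, and $\pi(U>\ell)\le\Theta(\ell-o(1))$. It follows that
\begin{equation}\label{excursion}
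\P_\pi\big[\sup\nolimits_{s\le t}U(Z_s)\ge\ell\big]\le(t+1)\Theta(\ell-o(1)),\qquad t\ge0.
\end{equation}
Indeed, by stationarity it suffices to treat $t=1$. After reaching $\{U=\ell\}$, the process stays in $\{U>\ell-\de\}$ for a fixed positive time with probability at least $1/2$. Its expected time in that set during $[0,2]$ is only $2\pi(U>\ell-\de)$.

Rescaling space and time by $\var^2$ turns $\partial_tu=\cL u$ into a heat equation with locally bounded drift. The parabolic mean value inequality \cite[Chapter VII]{Lie} therefore gives, for nonnegative solutions and $x$ in a fixed compact set,
\begin{equation}\label{meanvalue}
u(t,x)\le C\var^{-2k}\sup_{t-\var^2\le s\le t}\int_{|y-x|<\var^2}u(s,y)\,dy.
\end{equation}
Taking $u=P_tf$ and using invariance of $\pi$, we obtain, locally uniformly in $x$,
\begin{equation}\label{density}
P_t(x,\cdot)\le\Theta(-U(x)-o(1))\,\pi,\qquad t\ge1.
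\end{equation}
Since $se^{-2s}\le1-e^{-s}$, the spectral theorem gives
\begin{equation}\label{energy}
\cE(P_tf)\le\langle f,f-P_1f\rangle,\qquad t\ge1.
\end{equation}
The same inequality holds for the semigroup killed on leaving a well.

\begin{lemma}\label{lem:flat}
Let $A$ be a well of level $\ell$ and $K\subset A$ compact. If $\int_A|\nabla f_\var|^2d\pi\le\Theta(\ell-o(1))$, then there are constants $a_\var$ such that $\int_K|f_\var-a_\var|\,dx$ is negligible.
\end{lemma}
\begin{proof}
Choose a smooth connected domain $O\supset K$ with closure in $A$. Since $\sup_OU<\ell$, the integral $\int_O|\nabla f_\var|^2dx$ is negligible. Apply the Poincar\'e inequality on $O$.
\end{proof}

The next lemma is a familiar exit estimate \cite{FW}. We prove it because no condition on the critical points is available.

\begin{lemma}\label{lem:stay}
Let $A$ be a well of level $\ell$ and $0<s<\ell-m_A$. The probability that $Z$ leaves $A$ before time $\Theta(-s)$ is negligible, uniformly over starting points in a compact subset of $A$.
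\end{lemma}
\begin{proof}
Let $u(t,x)$ be the probability of leaving $A$ by time $t$, and put $S=\Theta(-s)$. By \eqref{excursion} and the killed version of \eqref{energy} with $f=1$, Lemma \ref{lem:flat} applies to $u(S,\cdot)$. Also $\int_Au(S,\cdot)d\pi\le\Theta(\ell-s-o(1))$. So the Lebesgue integral of $u(S,\cdot)$ is negligible on a small ball around a minimizer of $U$ in $A$, and hence on every compact subset of $A$. Since $u$ increases in $t$, \eqref{meanvalue} gives the pointwise bound.
\end{proof}

\subsection{Spectral gap and the upper bound}
The following is essentially the theorem of Holley, Kusuoka and Stroock \cite{HKS}. Appendix A gives a proof under (A1).

\begin{lemma}\label{lem:gap}
For small $\var$ the process does not explode and $\cL$ has discrete spectrum. Moreover, $\la_\var=\Theta(H_U+o(1))$.
\end{lemma}

\begin{lemma}\label{lem:upper}
Let $\phi$ be a normalized eigenfunction for $\la_\var$. If $\mu$ has compact support and charges $\{(x,y):\phi(x)\ne\phi(y)\}$, then $r^+(\var)\le\la_\var$. The latter condition holds if the support of $\mu$ has an interior point.
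\end{lemma}
\begin{proof}
Changing the sign of $\phi$ if necessary, we may assume that $E=\{\phi(X_0)>\phi(Y_0)\}$ has positive probability. Let $f$ be the difference of the $\pi$-densities of $X_1$ and $Y_1$ on $E$. It is bounded by \eqref{density}, and $\langle f,\phi\rangle>0$. The first claim follows from
\[
e^{-\la_\var t}\langle f,\phi\rangle^2\le\langle P_tf,f\rangle\le2\|f\|_\infty\P[\tau_c>t+1].
\]
For the second, note that if $\phi$ were constant on an open set, it would vanish there. By unique continuation it would vanish everywhere.
\end{proof}

\subsection{Coupling from nearby points}
Write $\P^0$ for the law of the reflection coupling.

\begin{lemma}\label{lem:local}
Given a compact $K\subset D$ and $t,\de>0$, there is $\rho>0$ such that $\P^0_{x,y}[\tau_c\le t]\ge\Theta(\de)$ for $x\in K$, $|x-y|\le\rho$ and small $\var$.
\end{lemma}
\begin{proof}
Fix a well containing a compact neighborhood of $K$, and let $\Lambda$ be a Lipschitz constant of $\nabla U$ on it. Until coupling or exit from the well,
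\[
d|X-Y|\le\Lambda|X-Y|\,ds+2\var\,db_s
\]
for a real Brownian motion $b$. Thus coupling or exit occurs by time $t$ on the event $\{\rho+2\var\int_0^te^{-\Lambda s}db_s\le0\}$, whose probability is at least $\Theta(C\rho^2+o(1))$. By Lemma \ref{lem:stay}, exit has probability at most $\Theta(c)$ with $c$ independent of small $\rho$. Take $\rho$ small.
\end{proof}

In particular, when $h>0$, an attempt started in a fixed compact set succeeds with probability at least $\Theta(o(1))$. Before its first attempt, the scheme is the reflection coupling. Hence, for every fixed well $A$ and all $t$,
\begin{equation}\label{transfer}
\P_{x,y}[\tau_c\le t+h]\ge\Theta(o(1))\Big(\P^0_{x,y}[\tau_c\le t]-\P_x[Z\text{ leaves $A$ by time }t]\Big).
\end{equation}

\section{Unique global minimum and proof of Theorem \ref{thm:sharp}}

\subsection{Comparison with the spectral gap}
The following inequality involves no asymptotics.

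\begin{prop}\label{prop:compare}
Let $\mu$ have compact support, let $G\subset D$ be open, and let $T\ge1+h$. Put
\[
p=\inf_{x,y\in G}\P_{x,y}[\tau_c\le T-h],\qquad
\beta=\P_\pi[Z_s\notin G\text{ for some }s\in[0,h]].
\]
If $p>0$ and $\beta<1/4$, then
\[
\frac1{r^-(\var)}\le\frac1{1-4\beta}\Big(\frac1{\la_\var}+\frac{4T}p\Big).
\]
\end{prop}
\begin{proof}
On $\{\tau_c>t\}$, the path $(X_{t+s})_{s\ge0}$ has the law of a solution of \eqref{SDE} with initial measure $\P[X_t\in\cdot\,,\tau_c>t]$. Indeed, the corresponding statement holds on the whole probability space and on $\{\tau_c\le t\}$, and we subtract. The same is true of $Y$.

For $j\ge1$ put $s_j=\P[\tau_c>jT]$, and let $f_j,g_j$ be the $\pi$-densities of $X_{jT},Y_{jT}$ on $\{\tau_c>jT\}$. Each has integral $s_j$, and $E_j=\|f_j\|_2^2+\|g_j\|_2^2$ is finite by \eqref{density}. We have $0\le f_{j+1}\le P_Tf_j$ and
\[
\|P_Tf_j\|_2^2\le s_j^2+e^{-2\la_\var T}(\|f_j\|_2^2-s_j^2),
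\]
and likewise for $g_j$. With $q=1-e^{-2\la_\var T}$, this gives
\begin{equation}\label{rec1}
E_{j+1}\le(1-q)E_j+2qs_j^2.
\end{equation}

By Cauchy--Schwarz, the probability that $\tau_c>jT$ and some process is outside $G$ at a time in $[jT,jT+h]$ is at most $\sqrt{2\beta E_j}$. Wait from time $jT$ until any attempt in progress ends. If both processes are then in $G$, they couple by time $(j+1)T$ with conditional probability at least $p$. Thus $s_{j+1}\le(1-p)s_j+p\sqrt{2\beta E_j}$, and by convexity
\begin{equation}\label{rec2}
s_{j+1}^2\le2p\beta E_j+(1-p)s_j^2.
\end{equation}

The nonnegative matrix of \eqref{rec1}--\eqref{rec2} has real eigenvalues $1-\kappa\ge1-\kappa'$, where $\kappa+\kappa'=p+q$ and $\kappa\kappa'=pq(1-4\beta)$. Its spectral radius is $1-\kappa$, so
\[
2Tr^-(\var)\ge\kappa\ge\frac{pq(1-4\beta)}{p+q}.
\]
Now use $1/q\le1+1/(2\la_\var T)$ and $p\le1$.
\end{proof}

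\subsection{Proofs of Theorem \ref{thm:sharp} and Corollary \ref{cor:EK}}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $G=\{U<\eta\}$ and $T=1+2h$. Since the minimizer is unique, the diameter of $G$ tends to zero with $\eta$. By Lemmas \ref{lem:stay} and \ref{lem:local} and \eqref{transfer}, we can fix $\eta>0$ so that $p\ge\Theta(H_U/2)$. Then $\la_\var T/p$ is negligible by Lemma \ref{lem:gap}, and $\beta$ is negligible by \eqref{excursion}. Apply Proposition \ref{prop:compare} and Lemma \ref{lem:upper}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:EK}]
By \cite[Theorem 1.2]{BGK}, the eigenvalue $\la_\var$ is simple and has the stated asymptotics, and all other nonzero eigenvalues exceed $\Theta(H')$ for some $H'\in(0,H_U)$. The lower bound in \eqref{sharp} used only compactness of the support of $\mu$. By Lemma \ref{lem:upper}, it remains to show that $\phi(x_1)\ne\phi(x_2)$ for small $\var$.

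Suppose equality holds along a sequence $\var\to0$, and fix $s\in(H',H_U)$. By \eqref{density} and the spectral theorem, the total variation distance between $P_t(x_1,\cdot)$ and $P_t(x_2,\cdot)$ at $t=\Theta(-s)$ tends to zero. But by Lemma \ref{lem:stay}, these measures concentrate on different wells of level $\Phi(x_1,x_2)$.
\end{proof}

\section{Several global minima and proof of Theorem \ref{thm:arr}}

In this section (A2) is assumed. The main step is the following.

\begin{prop}\label{prop:meet}
For every $H_1>H_0$ there is $\eta>0$ such that, for all small $\var$,
\[
\P^0_{x,y}[\tau_c\le1+\Theta(-H_1)]\ge\tfrac12\qquad\text{whenever }U(x),U(y)<\eta.
\]
\end{prop}

We first record some consequences of (A2). The function $U$ is constant on each component of $\cC$. So there are finitely many critical values, and finitely many wells of each level. Put $\cC_\ell=\cC\cap\{U=\ell\}$. On a compact set, $|\nabla U|\ge c\,\mathrm{dist}(U,U(\cC))^\vartheta$ for some $\vartheta<1$. Integrating $dU/|\nabla U|$ shows that an arc $\ga$ of a gradient trajectory in that set has length
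\begin{equation}\label{length}
|\ga|\le C(\mathrm{osc}_\ga U)^{1-\vartheta}.
\end{equation}
In particular, every descending trajectory converges to a critical point.

\subsection{The rate function of an uncoupled pair}
Suppose that Proposition \ref{prop:meet} fails. Decreasing $H_1$, we may assume that $(H_0,H_1]$ contains no critical value. Put $T=\Theta(-H_1)$. Along a sequence $\var\to0$ there are starting points with $U(x_\var),U(y_\var)\to0$ and $\P^0[\tau_c>1+T]>1/2$. Start from these two points in uniformly random order, and define the symmetric measure
\[
\nu=\frac1T\int_0^\infty e^{-s/T}\,\P^0[(X_{1+s},Y_{1+s})\in\cdot\,,\ \tau_c>1+s]\,ds.
\]
Its mass is at least $1/4$. By \eqref{density}, its marginals are at most $\Theta(-o(1))\pi$. Let $Q_t$ be the transition kernel of the pair killed at $\tau_c$, multiplied by $e^{-t/T}$. From the definition,
\begin{equation}\label{excessive}
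\nu Q_t\le\nu,\qquad\text{and $\nu-\nu Q_t$ has mass at most $t/T$.}
\end{equation}
Consequently $\P^0_\nu[\tau_c\le1]\le1/T$. Also, the law of $(X_1,Y_1)$ under $\P^0_\nu$ differs from $\nu$ by at most $2/T$ in variation norm.

Along a subsequence, $\nu$ satisfies a weak large deviation principle \cite[Lemma 4.1.23]{DZ}. That is, there is a symmetric lower semicontinuous $I:D\times D\to[0,\infty]$ with
\[
\nu(O)\ge\Theta(\inf\nolimits_OI+o(1)),\qquad\nu(K)\le\Theta(\inf\nolimits_KI-o(1))
\]
for open $O$ and compact $K$. We have
\begin{equation}\label{Ibasic}
I(x,y)\ge U(x)\vee U(y),\qquad\min I=0,\qquad I(x,x)\ge H_1.
\end{equation}
The first two statements follow from the bounds on the marginals and on the mass. The third follows from Lemma \ref{lem:local} and $\P^0_\nu[\tau_c\le1]\le1/T$. We shall contradict it by finding a zero of $I$ on the diagonal.

A {\it controlled path} is a solution, off the diagonal, of
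\[
\dot X=-\nabla U(X)+u,\qquad\dot Y=-\nabla U(Y)+Ru.
\]
Its {\it cost} is $\frac14\int|u|^2dt$. We use the Freidlin--Wentzell lower bound, which allows degenerate noise \cite[Corollary 5.6.15]{DZ}. For any $\de>0$, the pair stays in a given tube around a controlled path with probability at least $\Theta(\text{cost}+\de)$, uniformly over starting points close enough to that of the path. With \eqref{excessive} this gives
\begin{equation}\label{control}
I(X_t,Y_t)\le I(X_0,Y_0)+\frac14\int_0^t|u|^2ds.
\end{equation}

To {\it steer} $X$ means to prescribe its path, which determines $u$ and then $Y$. Below, the right side of \eqref{control} is always at most $(H_0+H_1)/2$. By \eqref{Ibasic}, the pair then stays in a fixed compact set disjoint from the diagonal, so $Y$ is defined for as long as needed.

Let $\HH(x,y)=\{z:|z-y|\le|z-x|\}$, and call its boundary the {\it mirror}. This half-space is determined by $n$ and $b=n\cdot(x+y)/2$. Writing $\zeta=\dot Y-R\dot X$, we compute
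\[
\dot n=-\frac{(I_k-nn^\top)\zeta}{|X-Y|},\qquad\dot b=\tfrac12\dot n\cdot(X+Y)+\tfrac12n\cdot\zeta.
\]
Hence, along our controlled paths,
\begin{equation}\label{mirror}
|\dot n|+|\dot b|\le C|\dot Y-R\dot X|.
\end{equation}

\subsection{Occupied pairs of wells}
Let $A,B$ be wells of the same level $\ell\le H_1$, possibly equal. By \eqref{Ibasic}, $I\ge m_A\vee m_B$ on $A\times B$. Call $(A,B)$ {\it occupied} if equality holds at some point.

\begin{lemma}\label{lem:spread}
If $I(x,y)=U(x)$ for some $(x,y)\in A\times B$, then for each $x'\in A$ there is $y'\in B$ with $I(x',y')=U(x')$.
\end{lemma}
\begin{proof}
Let $f\le\Theta(-o(1))$ be the $\pi$-density of $\nu(\cdot\times B)$. Under $\P^0_\nu$, the density of $X_1$ on $\{Y_0\in B\}$ is $P_1f$. To enter or leave $B$, the process $Y$ must reach level $\ell$. Therefore, by \eqref{excursion},
\[
\|f-P_1f\|_1\le2/T+\P^0_\nu[\mathbf 1_B(Y_0)\ne\mathbf 1_B(Y_1)]\le\Theta(\ell-o(1)).
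\]
By \eqref{energy}, Lemma \ref{lem:flat} applies to $P_1f$. Together with the last display, it gives constants $a_\var$ such that $\int_K|f-a_\var|\,dx$ is negligible, where $K\subset A$ is a fixed compact neighborhood of $\{x,x'\}$.

Let $N\subset K$ be a ball around $x$ on which $U$ oscillates by at most $\de$. The hypothesis gives $\int_Nf\,dx\ge\Theta(\de+o(1))$. As $\de$ is arbitrary, $a_\var\ge\Theta(o(1))$. For a similar closed ball $N'$ around $x'$, it follows that $\nu(N'\times\overline B)\ge\Theta(U(x')+\de+o(1))$. Shrinking $N'$ gives $y'\in\overline B$ with $I(x',y')\le U(x')$. By \eqref{Ibasic}, equality holds and $U(y')<\ell$, so $y'\in B$.
\end{proof}

\begin{lemma}\label{lem:enter}
Let $\ell\le H_0$ and $z_0\notin A\times B$, with $I(z_0)\le\ell$. If there are controlled paths of arbitrarily small cost from $z_0$ into $A\times B$, then $(A,B)$ is occupied.
\end{lemma}
\begin{proof}
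Put $m=m_A\vee m_B$. Take such a path, of duration $t$ and cost less than $\de<(H_1-H_0)/2$. For $\ell'<\ell$ close to $\ell$, its endpoint lies in a product $O=A'\times B'$ of wells of level $\ell'$ with $m_{A'}=m_A$ and $m_{B'}=m_B$. Let $K\subset O$ be a compact neighborhood of the endpoint.

Define $\nu_0=\nu|_{O^c}$ and $\nu_j=(\nu_{j-1}Q_t)|_O$. Induction using \eqref{excessive} gives $\sum_j\nu_j\le\nu$. Since $z_0\notin\overline O$, the tube estimate gives $\nu_1(K)\ge\Theta(\ell+\de)$.

Fix $0<s<\ell'-m$. By Lemma \ref{lem:stay}, the unkilled pair started in $K$ stays in $O$ up to time $\Theta(-s)$ with probability at least $1/2$. The total mass lost to killing and discounting is $\sum_j\int(1-Q_t1)\,d\nu_j\le t/T$. Hence
\[
\nu_j(O)\ge\tfrac12\nu_1(K)-t/T\ge\tfrac14\Theta(\ell+\de),\qquad1\le j\le\Theta(-s)/t.
\]
Summing over $j$ gives $\min_{\overline O}I\le\ell+\de-s$. Let $s\uparrow\ell'-m$, $\ell'\uparrow\ell$ and $\de\downarrow0$. Then $\inf_{A\times B}I\le m$. The infimum is attained, because $m<\ell$ and $I\ge\ell$ on the boundary of $A\times B$.
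\end{proof}

\subsection{Steering at a critical level}
Fix a critical value $\ell\le H_0$. All wells in this subsection have level $\ell$. Call $x\in\cC_\ell$ {\it free over} a well $B$ if $I(x,y)=\ell$ for some $y\in B$.

\begin{lemma}\label{lem:free}
{\rm (i)} If $x_j\in\cC_\ell$, $x_j\to x$, $y_j\in B$ and $\limsup I(x_j,y_j)\le\ell$, then $x$ is free over $B$.

{\rm (ii)} If $x$ is free over $B$, so is every point in its component of $\cC_\ell$. Moreover, $(A,B)$ is occupied for every well $A$ whose boundary meets that component.

{\rm (iii)} Let $x\in\partial A\cap\cC_\ell$ and $y\in\cC_\ell$, with $I(x,y)=\ell$. Then $y$ is free over $A$, or $(A,B)$ is occupied for some well $B$ with $y\in\partial B$.
\end{lemma}
\begin{proof}
(i) Run from $(x_j,y_j)$ with $u=0$. Then $X$ is at rest and $Y$ tends to the compact set $B\cap\cC$. Use \eqref{control}, compactness and lower semicontinuity.

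(ii) Steering $X$ at speed $v$ along a path $\ga$ in $\cC_\ell$ costs $v|\ga|/4$. On every controlled path $\frac d{dt}U(Y)\le|u|^2/4$, so $Y$ stays in $B$ if the cost is small. Letting $v\to0$ and using (i) proves the first claim. From a critical point of $\partial A$, we can steer $X$ into $A$ along a short segment in unit time, at arbitrarily small cost. Lemma \ref{lem:enter} proves the second claim.

(iii) Steer $X$ in this way to points of $A$ tending to $x$. Since $y$ is an equilibrium, the corresponding positions of $Y$ tend to $y$. Then set $u=0$, so that $X$ stays in $A$. By \eqref{length}, the distance traveled by $Y$ before it gets below level $\ell$ tends to zero. If it does get below that level along a subsequence, it enters a fixed well $B$ with $y\in\partial B$ along a further subsequence, and Lemma \ref{lem:enter} applies. Otherwise $Y$ converges to points of $\cC_\ell$ that tend to $y$, while $X$ converges in $A$. Then $y$ is free over $A$ by (i) and the symmetry of $I$.
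\end{proof}

The next lemma says that when one process slides along the critical set, the other cannot travel farther, and travels equally far only as its mirror image.

\begin{lemma}\label{lem:slide}
Let $x,y\in\cC_\ell$ with $I(x,y)=\ell$, and let $\ga$ be a rectifiable path in $\cC_\ell$ from $x$ to $x'$. There is a path $\ga^*$ in $\cC_\ell$ from $y$ to some $y'$ such that:

{\rm (a)} $|\ga^*|\le|\ga|$, and in case of equality $\ga$ avoids $\HH(x,y)$ and $\ga^*$ is its reflection in $\partial\HH(x,y)$;

{\rm (b)} $I(x',y')=\ell$, or $x'$ is free over a well $B$ with $y'\in\partial B$.
\end{lemma}
\begin{proof}
We may assume $|\ga|>0$. Steer $X$ along $\ga$ at speed $v$, and put
\[
\sigma=\inf\{t:U(Y_t)<\ell\}\wedge(|\ga|/v).
\]
Here $\dot Y+\nabla U(Y)=R\dot X$. Squaring, integrating and using $U(Y_\sigma)\ge\ell$, we get
\[
\int_0^\sigma\big(|\dot Y|^2+|\nabla U(Y)|^2\big)dt\le v^2\sigma.
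\]
Thus $\int_0^\sigma|\nabla U(Y)||\dot Y|\,dt\le v|\ga|/2$, and by Cauchy--Schwarz
\begin{equation}\label{CS}
\Big(\int_0^\sigma|\dot Y|\,dt\Big)^2+\Big(\int_0^\sigma|\dot Y-R\dot X|\,dt\Big)^2\le(v\sigma)^2\le|\ga|^2.
\end{equation}
Along a sequence $v\to0$, the paths $Y|_{[0,\sigma]}$, parametrized proportionally to arc length, converge uniformly to a path $\ga^*$ with $|\ga^*|\le|\ga|$. If $\ga^*$ contained a regular point, these paths would cross a fixed annulus around it on which $|\nabla U|\ge c$. This is impossible, since $\int|\nabla U(Y)||\dot Y|\,dt\to0$. So $\ga^*$ lies in $\cC_\ell$.

If $|\ga^*|=|\ga|$, then \eqref{CS} forces $v\sigma\to|\ga|$ and $\int|\dot Y-R\dot X|\,dt\to0$. By \eqref{mirror}, $\HH(X_t,Y_t)$ tends to $\HH(x,y)$ uniformly on $[0,\sigma]$. As the pair stays away from the diagonal, (a) follows.

If $\sigma=|\ga|/v$ along a subsequence, \eqref{control} gives $I(x',y')=\ell$. Otherwise, along a subsequence, $Y$ lies in a fixed well $B$ at times arbitrarily close to $\sigma$. Then $y'\in\partial B$, and $x'$ is free over $B$ by Lemma \ref{lem:free}(i) and (ii).
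\end{proof}

Fix $\xi\in\R^k$, to be chosen below. Say that a point $x$ {\it leads in} a well $B$, of any level, if there is $y\in B$ such that
\[
I(x,y)=U(x),\qquad\text{and either}\quad U(y)<U(x)\quad\text{or}\quad|y-\xi|\le|x-\xi|.
\]

\begin{lemma}\label{lem:ascent}
Suppose that every critical point of $A$ leads in $B$, and let $z\in\partial A\cap\cC_\ell$. Then $z$ is free over $B$, or there is $y\in\partial B\cap\cC_\ell$ with $I(z,y)=\ell$ and $\xi\in\HH(z,y)$.
\end{lemma}
\begin{proof}
There is a gradient trajectory $\ga$ of finite length that ascends in $A$ from a critical point $x_0$ to $z$. To see this, take $z_j\to z$ in $A$ and $\de>0$ such that $[\ell-\de,\ell)$ contains no critical value. The descending trajectories from $z_j$ cross level $\ell-\de$ at points that accumulate at some point of $A$. By continuous dependence and \eqref{length}, the trajectory through that point has the required properties.

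Let $y_0\in B$ witness that $x_0$ leads in $B$. Starting from $(x_0,y_0)$, steer $X$ along $\ga$ with $\dot X=\nabla U(X)+v\ga'$, where $\ga'$ is the unit tangent. The duration $t_v$ satisfies
\[
vt_v=\int_\ga\frac{v\,ds}{|\nabla U|+v}\longrightarrow0\qquad(v\to0)
\]
by dominated convergence. With $w=\dot Y-\nabla U(Y)$, the equality $|u|=|Ru|$ reads
\begin{equation}\label{action}
v^2+4\frac d{dt}U(X)=|u|^2=|w|^2+4\frac d{dt}U(Y).
\end{equation}
By \eqref{control}, $U(Y_t)\le I(X_t,Y_t)\le U(X_t)+v^2t_v/4$. If $Y$ stays in $B$ for a sequence $v\to0$, then $z$ is free over $B$ by Lemma \ref{lem:free}(i).

Otherwise $Y$ first reaches $\partial B$ at a time $\sigma\le t_v$. Then $U(X_\sigma)\to\ell$, so $X_\sigma\to z$. Since $U(X_\sigma)\le\ell=U(Y_\sigma)$, integrating \eqref{action} gives
\[
\int_0^\sigma|w|^2dt+4\big(U(x_0)-U(y_0)\big)\le v^2\sigma.
\]
Letting $v\to0$ shows that $U(y_0)=U(x_0)$, and hence $\xi\in\HH(x_0,y_0)$. It also follows that $\int_0^\sigma|w|\,dt\le v\sigma$. As $2(\dot Y-R\dot X)=w-vR\ga'$, we get $\int_0^\sigma|\dot Y-R\dot X|\,dt\le vt_v\to0$.

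By \eqref{mirror}, any limit point $y\in\partial B$ of $Y_\sigma$ satisfies $\HH(z,y)=\HH(x_0,y_0)$, and $I(z,y)=\ell$. If $y$ is critical, we are done. If not, the flow with $u=0$ carries $y$ into $B$, so $z$ is free over $B$.
\end{proof}

\subsection{The pursuit argument}
A {\it bridge} between distinct wells $A_1,A_2$ of a critical level $\ell$ is a rectifiable path in $\cC_\ell$, possibly constant, from $\partial A_1$ to $\partial A_2$. If a bridge exists, join the two wells by an edge $e$. By the Arzel\`a--Ascoli theorem, shortest bridges exist and their union $\Gamma_e$ is compact. Let $L_e$ be their length.

There are finitely many edges over all critical levels. Almost every point of $\R^k$ has a unique nearest point in a given compact set, since the distance function is differentiable almost everywhere. Choose $\xi$ so that it has a unique nearest point in $\cM$ and in each set $\Gamma_e\cup\Gamma_{e'}$.

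Give the edges positive weights that are strictly increasing in the lexicographic order of $(L_e,\mathrm{dist}(\xi,\Gamma_e))$. Let $d$ be the resulting graph distance between wells of the same critical level.

\begin{prop}\label{prop:lead}
Let $(A,B)$ be an occupied pair of level at most $H_1$. Then every critical point of $A$ leads in $B$, or every critical point of $B$ leads in $A$.
\end{prop}
\begin{proof}
It suffices to show, for arbitrary critical points $a\in A$ and $b\in B$, that $a$ leads in $B$ or $b$ leads in $A$. We use induction on the number of critical values below the level of the pair. Let $\ell\le H_0$ be the largest of them. The induction hypothesis is needed only in Case 3, where $\ell>0$.

For $s$ slightly above $\ell$, the gradient flow retracts $A$ onto $A\cap\{U\le s\}$. Intersecting these compact connected sets shows that $A\cap\{U\le\ell\}$ is connected. The same holds for $B$.

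\smallskip
{\it Case 1: $m_A\ne m_B$.} Say $m_A>m_B$. Since the pair is occupied, Lemma \ref{lem:spread} gives $y\in B$ with $I(a,y)=U(a)$. If $U(y)=U(a)$, the same lemma applied to $(B,A)$ would give a point of $A\times B$ with $I=m_B<m_A$, which is impossible. So $U(y)<U(a)$, and $a$ leads in $B$.

\smallskip
{\it Case 2: $m_A=m_B=\ell$.} Now $A\cap\cC$ and $B\cap\cC$ are components of $\cC_\ell$, and they meet the boundary of no well of level $\ell$. Their intrinsic distance $\rho$ is finite, lower semicontinuous, and attained by shortest paths. Choose $(x,y)\in A\times B$ minimizing $\rho(x,a)+\rho(y,b)$ subject to $I(x,y)=\ell$. By symmetry, assume $\xi\in\HH(x,y)$.

Apply Lemma \ref{lem:slide} to a shortest path $\ga$ from $x$ to $a$. Part (b) gives $I(a,y')=\ell$, so minimality forces $|\ga^*|\ge|\ga|$. By (a), $\HH(a,y')=\HH(x,y)$, and $a$ leads in $B$.

\smallskip
{\it Case 3: $m_A=m_B<\ell$.} Call the wells of level $\ell$ {\it subwells}. The connected set $A\cap\{U\le\ell\}$ is a finite union of closures of subwells and components of $\cC_\ell$. A regular point of level $\ell$ lies in the closure of exactly one subwell. Hence the subwells of $A$ form a connected graph, and every component of $\cC_\ell$ in $A$ meets the boundary of a subwell.

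Define a target subwell $A_*$ as follows. If $U(a)<\ell$, it is the subwell containing $a$. If $U(a)=\ell$, take a shortest path $\ga_a$ in $\cC_\ell$ from the union of all subwell boundaries to $a$, and let $\partial A_*$ contain its initial point. Define $B_*$ from $b$ in the same way.

A point of $A\times B$ with $I=m_A$ lies in an occupied pair of subwells. Among all occupied pairs of subwells $A_1\subset A$, $B_1\subset B$, choose one minimizing
\begin{equation}\label{potential}
d(A_1,A_*)+d(B_1,B_*).
\end{equation}
By induction and symmetry, we may assume that every critical point of $A_1$ leads in $B_1$.

\smallskip
{\it Step 1: $A_1=A_*$.} Suppose not. Let $e=\{A_1,A_2\}$ be the first edge of a $d$-geodesic to $A_*$. Let $\ga$ be a shortest bridge, from $z\in\partial A_1$ to $z'\in\partial A_2$, through the point $g$ of $\Gamma_e$ nearest to $\xi$. By minimality of \eqref{potential}, $(A_2,B_1)$ is not occupied. So $z$ is not free over $B_1$, by Lemma \ref{lem:free}(ii). Lemma \ref{lem:ascent} therefore gives $y\in\partial B_1\cap\cC_\ell$ with $I(z,y)=\ell$ and $\xi\in\HH(z,y)$. Let $\ga^*$ and $y'$ be given by Lemma \ref{lem:slide}.

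We claim that $(A_2,B_2)$ is occupied for some subwell $B_2$ with $y'\in\partial B_2$. In the second alternative of Lemma \ref{lem:slide}(b), this follows from Lemma \ref{lem:free}(ii). In the first, it follows from Lemma \ref{lem:free}(iii), unless $y'$ is free over $A_2$. But $\ga^*$ joins $y'$ to $\partial B_1$, so in that event Lemma \ref{lem:free}(ii) would make $(A_2,B_1)$ occupied. This proves the claim.

Thus $B_2\subset B$, $B_2\ne B_1$, and $\ga^*$ is a bridge for the edge $e'=\{B_1,B_2\}$. We have $L_{e'}\le|\ga^*|\le L_e$. If $L_{e'}=L_e$, then $\ga^*$ lies in $\Gamma_{e'}$ and is the mirror image of $\ga$. Since $g\notin\HH(z,y)$ and $\xi\in\HH(z,y)$, the image $g^*$ of $g$ satisfies $g^*\ne g$ and $|g^*-\xi|\le|g-\xi|$. Uniqueness of the nearest point in $\Gamma_e\cup\Gamma_{e'}$ then gives $\mathrm{dist}(\xi,\Gamma_{e'})<\mathrm{dist}(\xi,\Gamma_e)$.

In either case $e'$ has smaller weight than $e$. So $(A_2,B_2)$ has a smaller value of \eqref{potential} than $(A_1,B_1)$, a contradiction.

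\smallskip
{\it Step 2: $a$ leads in $B$.} If $U(a)<\ell$, this follows from Step 1. Let $U(a)=\ell$. We may assume that $a$ is free over no subwell of $B$, since otherwise it leads. By Lemma \ref{lem:free}(ii), the same then holds for every point of its component of $\cC_\ell$.

Lemma \ref{lem:ascent}, applied at the initial point $z$ of $\ga_a$, gives $y\in\partial B_1\cap\cC_\ell$ with $I(z,y)=\ell$ and $\xi\in\HH(z,y)$. Lemma \ref{lem:slide}, applied to $\ga_a$, gives a path $\ga^*$ from $y$ to $y'\in B$ with $I(a,y')=\ell$.

Suppose that $|\ga^*|<|\ga_a|$. Apply Lemma \ref{lem:slide} to the pair $(y',a)$ and the reversal of $\ga^*$. It yields a path in $\cC_\ell$ from $a$ to some $a'$ that is shorter than $\ga_a$. By the choice of $\ga_a$, the point $a'$ lies on no subwell boundary. Part (b) of the lemma thus gives $I(y,a')=\ell$, and Lemma \ref{lem:free}(iii) shows that $a'$ is free over $B_1$. This was excluded.

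Hence $|\ga^*|=|\ga_a|$. Then $\HH(a,y')=\HH(z,y)$ contains $\xi$, and $a$ leads in $B$.
\end{proof}

\subsection{Proofs of Proposition \ref{prop:meet} and Theorem \ref{thm:arr}}

\begin{proof}[Proof of Proposition \ref{prop:meet}]
Since $H_1>H_0$, a single well $A$ of level $H_1$ contains $\cM$. As $\min I=0$, the pair $(A,A)$ is occupied. Let $a$ be the point of $\cM$ nearest to $\xi$. By Proposition \ref{prop:lead}, $a$ leads in $A$. So there is $y\in\cM$ with $I(a,y)=0$ and $|y-\xi|\le|a-\xi|$. Then $y=a$, which contradicts \eqref{Ibasic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arr}]
Fix $H_1>H_0$ and take $\eta$ from Proposition \ref{prop:meet}. Apply Proposition \ref{prop:compare} with $G=\{U<\eta\}$ and $T=1+2h+\Theta(-H_1)$. By \eqref{transfer} and Lemma \ref{lem:stay}, used with a sufficiently large well, $p\ge\Theta(o(1))$. By \eqref{excursion}, $\beta$ is negligible. Together with Lemma \ref{lem:upper}, this gives
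\[
\frac1{\la_\var}\le\frac1{r^+(\var)}\le\frac1{r^-(\var)}\le(1+\Theta(c))\Big(\frac1{\la_\var}+\Theta(-H_1-o(1))\Big)
\]
for some $c>0$. The first assertion follows from Lemma \ref{lem:gap} on letting $H_1\downarrow H_0$, since $H_0\le H_U$. For the second, choose $H_1\in(H_0,H_U)$.
\end{proof}

\section{An example and proof of Proposition \ref{prop:example}}

Finite chains with no efficient Markovian coupling appear in \cite{BK}. We realize a chain of this kind as a metastable limit.

The Clebsch graph is the Cayley graph of $\mathbb F_2^4$ generated by the four basis vectors and their sum. Adjacent vertices have no common neighbor, and distinct non-adjacent vertices have two. Evaluating on characters shows that its Laplacian has eigenvalues $0,4,8$. The kernel $p_s$ of the walk with rate one per edge therefore satisfies
\begin{equation}\label{overlap}
\sum_lp_s(i,l)\wedge p_s(j,l)=2s+O(s^2),\qquad i\ne j.
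\end{equation}

Embed the graph in $\R^3$ as a spine of an unknotted handlebody. Take one $0$-handle per vertex and one $1$-handle per edge, and complete the handlebody to a ball with $2$-handles. This handle decomposition gives a smooth Morse function $U$, equal to $|x|^2$ far away, with the following critical points:
\begin{itemize}
\item a minimum $x_i$ of height $0$ for each vertex;
\item a saddle of height $1$ for each edge, joining the wells of its endpoints;
\item points of index two above level $1$.
\end{itemize}
By local changes of coordinates, arrange that the Hessian eigenvalues are $(1,1,1)$ at the minima and $(-1,1,1)$ at the saddles. Then $H_0=H_U=1$.

Put $q_\var=\Theta(1)/(2\pi)$. We use two known results, specialized to this potential. First, the exponentially small eigenvalues of $-\cL$ are asymptotic to $q_\var$ times those of the graph Laplacian \cite{Mi}, so $\la_\var\sim4q_\var$. Second, for $s>0$ and bounded continuous $f$, the main theorem of \cite{LLS} gives
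\[
P_{s/q_\var}f(x_i)\longrightarrow\sum_lp_s(i,l)f(x_l).
\]
The same limit holds uniformly on a small ball $G_i$ around $x_i$. Indeed, $\cE(P_tf)\le\|f\|_2^2/t$, so Lemma \ref{lem:flat} applies to $P_{s/q_\var}f$. The interior parabolic estimate $|\nabla P_tf|\le C\var^{-2}$, valid locally for $t\ge1$, turns its conclusion into a uniform one.

Let $G=\bigcup_{i\ne j}G_i\times G_j$. By \eqref{overlap}, a pair started anywhere in $G$ is in $G$ at time $s/q_\var$ with probability at least $1-2s-O(s^2)-o(1)$. On that event it has not coupled. Iterating by the Markov property gives
\[
\limsup_{\var\to0}r^+(\var)/q_\var\le2+O(s).
\]
Letting $s\to0$ proves Proposition \ref{prop:example}. The argument applies to every Markovian coupling. \qed

\section{Conclusion and further discussions}

The quantity $-\var^2\log r^\pm(\var)$ extrapolated in \cite{LTW} converges to $2H_U$ for every potential satisfying (A1) and (A2), with no hypothesis on the joint behavior of the two processes. When $H_0<H_U$, the coupling time also recovers the spectral gap, including its prefactor.

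Three questions are not settled here. When $H_0=H_U$, we determine only the exponential order of the coupling rate, and it is natural to ask whether $r^-/\la_\var$ stays bounded away from zero for all Morse potentials. We do not know whether (A2) can be removed when there are several global minimizers. Finally, our results concern exact solutions of \eqref{SDE}, and do not estimate the error of a numerical discretization.

\appendix
\section{Proof of Lemma \ref{lem:gap}}

Let $V=e^U$. By (A1) there is a compact $K$ such that $|\nabla U|\ge1$ off $K$ and, for small $\var$,
\[
-\cL V/V\ge\tfrac12|\nabla U|^2-C\mathbf 1_K.
\]
This excludes explosion. As in \cite{BBCG}, integration by parts gives $\int(-\cL V/V)g^2d\pi\le\cE(g)$. Hence
\begin{equation}\label{lyap}
\int(1+|\nabla U|^2)g^2d\pi\le C\Big(\cE(g)+\int_Kg^2d\pi\Big).
\end{equation}
Since $|\nabla U|\to\infty$, Rellich's theorem shows that the spectrum is discrete.

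Fix $\de>0$ and a ball $N_0$ around $x_1$ on which $U<\de$. Cover $K$ by finitely many balls $N_i$ on which $U$ oscillates by less than $\de$. By the definition of $H_U$, there is a bounded smooth connected domain containing $N_0\cup N_i$ on which $U\le\inf_{N_i}U+H_U+2\de$. If $\int_{N_0}g\,dx=0$, the Poincar\'e inequality on this domain gives
\[
\int_{N_i}g^2d\pi\le C_\de\var^{-2}\Theta(-H_U-2\de)\,\cE(g).
\]
Any function can be so normalized by subtracting a constant. With \eqref{lyap}, we get $\la_\var\ge\Theta(H_U+3\de)$.

For the converse, suppose first that $H_U>4\de$. Choose $x$ with $\ell:=\Phi(x,x_1)>U(x)+H_U-\de$, and let $A$ be the well of level $\ell$ containing $x$. Then $x_1\notin\overline A$. Put $g=\chi(U)\mathbf 1_A$, where $\chi$ is smooth, equals one below $\ell-2\de$, and vanishes above $\ell-\de$. We have
\[
\cE(g)\le\Theta(\ell-2\de-o(1)),\qquad\mathrm{Var}_\pi(g)\ge\pi(g=0)\,\pi(g=1)\ge\Theta(U(x)+o(1)).
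\]
So $\la_\var\le\Theta(H_U-4\de)$. If $H_U=0$, take a fixed $g\in C_c^\infty(D)$ equal to $0$ and $1$ on two balls in $\{U<\de\}$, which gives $\la_\var\le\Theta(-3\de)$. Let $\de\to0$. \qed

\end{document}
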